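\documentclass[a4paper,leqno]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{theorem}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\numberwithin{equation}{section}

\newcommand{\cvd}{\hfill$\square$\par\bigskip}
\newcommand{\proof}[1]{\noindent\textsc{Proof#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\ND}{N\text{-}D}
\newcommand{\DN}{D\text{-}N}
\newcommand{\Msym}{\mathcal{M}_{sym}}
\newcommand{\Mscal}{\mathcal{M}_{scal}}

\title{Exact solvability of the inverse conductivity problem with a finite number of measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\setcounter{secnumdepth}{2}

\begin{abstract}
We study which finite collections of voltages and currents, each known on the whole boundary, are produced exactly by an isotropic conductivity. In every dimension, finitely many measurements of an anisotropic tensor that is smooth near the boundary are reproduced by a two-phase isotropic conductor, with phases independent of the number of measurements. For such data the classical variational methods of reconstruction therefore have isotropic minimizers, although they may have none when all measurements are used. For nondegenerate smooth data we prove that solvability persists under small perturbations which respect reciprocity. In dimension three and higher we characterize, by a linear positivity condition, the nondegenerate smooth data for which the inverse problem has a smooth isotropic solution.
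\end{abstract}

\section{Introduction}

Let a bounded domain $\Omega\subset\R^N$, $N\geq2$, be filled with a conductor whose conductivity is a symmetric, bounded and uniformly elliptic matrix $A=A(x)$. A current density $g$ with zero mean, applied on the boundary, generates the potential $u$ which solves
\begin{equation}\label{direct}
\dv(A\nabla u)=0\quad\text{in }\Omega,\qquad A\nabla u\cdot\nu=g\quad\text{on }\partial\Omega,\qquad \int_{\partial\Omega}u=0,
\end{equation}
$\nu$ being the outer unit normal. The pair formed by $g$ and by the voltage $\varphi=u|_{\partial\Omega}$ is one \emph{measurement}. The operator $\ND(A):g\mapsto\varphi$ is the Neumann-to-Dirichlet map.

Calder\'on \cite{Cal} asked whether this map determines an isotropic, that is scalar, conductivity. It does for smooth conductivities if $N\geq3$ \cite{SU}, and for bounded measurable ones if $N=2$ \cite{AP}. Recent preprints show that it does not for bounded measurable ones if $N\geq3$ \cite{OAI,CJLT}. Finitely many measurements suffice within various finitely parametrized classes, see for instance \cite{AS,Har}.

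Here we are concerned with existence rather than uniqueness. Given $m$ measurements $(\varphi_i,g_i)$, is there a scalar conductivity which produces them? The question lies behind the variational methods of reconstruction, which minimize a misfit such as
\begin{equation}\label{J0}
J_0(A)=\sum_{i=1}^m\|\ND(A)g_i-\varphi_i\|^2_{L^2(\partial\Omega)},
\end{equation}
see \cite{Yor,KV,KM}. Kohn and Vogelius \cite{KV} observed that minimizing sequences of scalar conductivities may oscillate and homogenize to an anisotropic tensor. Rondi \cite{Ron} proved, by means of $H$-convergence, that minimizers exist among symmetric tensors. He also proved that, if all measurements are used, a scalar minimizer may fail to exist, already for the exact data of a constant anisotropic tensor in a disc. For finitely many measurements he left the question open, and suggested that the same failure might occur.

Our first result, Theorem~\ref{iso}, shows that for exact data it does not. If $A$ is smooth near the boundary, then any finite set of its measurements is produced exactly by a scalar conductivity taking only two values. This holds in every dimension, and the two values depend on $N$ and on the ellipticity constants of $A$ only. Thus no finite number of measurements, even with infinite precision, can detect anisotropy. The second result, Theorem~\ref{open}, concerns smooth data satisfying a mild nondegeneracy condition, which is automatic in the analytic case. It says that the realizable data form an open set, subject only to conservation of charge and reciprocity, and that they are realized by scalar conductivities which are smooth up to the boundary. The third result, Theorem~\ref{range}, identifies this set when $N\geq3$. The inverse problem is solvable if and only if
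\begin{equation}\label{kernel}
g_i(x)=\int_{\partial\Omega}\mu(x,y)\big(\varphi_i(x)-\varphi_i(y)\big)\,dS_y,\qquad i=1,\ldots,m,
\end{equation}
for some continuous, symmetric and positive function $\mu$. In other words, reciprocity and a strict form of the maximum principle are the only constraints on the data.

Approximate versions of the first and third results are known. They are, respectively, the density of two-phase mixtures with respect to $H$-convergence \cite{MT2,Ron}, and the theorem of Camar-Eddine and Seppecher \cite{CES} that for $N\geq3$ all Dirichlet forms are limits of scalar diffusion energies. Exact results were available in special situations. Assemblages of coated ellipsoids replace a constant tensor when the potentials are affine \cite{Tar}. Radial coatings can be made neutral to harmonic polynomials up to a given degree \cite{AKLL,SD}. The counterexamples of \cite{CJLT} rest on replacing a tensor by a scalar conductivity while preserving two prescribed currents. In \cite{CHS} perturbations are built which preserve the finitely many numbers measured by point electrodes. For planar resistor networks, the range of the forward map is described in \cite{CIM}.

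The difficulty in passing from approximate to exact solutions is that each measurement imposes infinitely many conditions, and that the linearized problem is far from surjective. Already for $A=I_N$ and $u_i=x_i$, $i=1,\ldots,N$, the linearization with respect to a scalar perturbation has an infinite dimensional cokernel, which contains $\nabla h$ for every harmonic $h$. We reach the missing directions at second order. The key fact, Lemma~\ref{indefinite}, is that the second variation is indefinite in every direction that the first variation misses. Arrays of tiny perturbations can then imitate an arbitrary small symmetric bilinear differential expression, and such expressions suffice to remove the error. The procedure is iterated in disjoint shells that accumulate at a surface. The use of quadratic effects of fine oscillations goes back to Nash \cite{Nash}, and the explicit inversion of underdetermined linear systems to Nash and Gromov, see \cite{Gro}. Deducing openness from an indefinite second variation is a standard idea in control theory \cite[Chapter~20]{AgS}.

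Some questions remain open. We do not treat tensors which are merely measurable up to the boundary, nor the existence of scalar minimizers for data far from the realizable ones. For $N=2$ we have no explicit condition like \eqref{kernel}.

The paper is organized as follows. Section~\ref{prelim} contains the definitions and the facts on $H$-convergence that we need. In Section~\ref{results} we state the main results and apply them to variational methods. In Section~\ref{core} we show how to turn an approximate solution into an exact one, and we prove the main results. The Appendix contains an approximation by networks of wires, which is used only for Theorem~\ref{range}.

\section{Preliminaries}\label{prelim}

From now on $\Omega\subset\R^N$, $N\geq2$, is a bounded domain whose boundary is Lipschitz and connected. Smooth means $C^\infty$. A function is \emph{flat} at a point if it vanishes there with all its derivatives.

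For $0<\alpha\leq\beta$, let $\Msym(\alpha,\beta)$ be the class of measurable symmetric matrix fields with eigenvalues in $[\alpha,\beta]$. Let $\Mscal(\alpha,\beta)$ be the subclass of those of the form $\sigma I_N$, which we identify with $\sigma$. A \emph{tensor} is an element of $\Msym(\alpha,\beta)$ for some $\alpha$ and $\beta$. It is \emph{smooth near the boundary} if it is smooth in $\Omega\setminus K$ for some compact $K\subset\Omega$. It is \emph{smooth up to the boundary} if it is smooth in $\overline\Omega\setminus K$. No regularity is required in $K$. The Dirichlet-to-Neumann map of a tensor $A$ is denoted by $\DN(A):W^{1/2,2}(\partial\Omega)\to W^{-1/2,2}(\partial\Omega)$, and $W^{-1/2,2}_\ast(\partial\Omega)$ is the subspace of currents with zero mean.

\subsubsection{Finite sets of data}

By \emph{data} we mean a pair $(\varphi,g)$ with $\varphi\in W^{1/2,2}(\partial\Omega)^m$ and $g\in W^{-1/2,2}(\partial\Omega)^m$. A tensor $A$ \emph{realizes} the data if $\DN(A)\varphi_i=g_i$ for every $i$. In this case the data are \emph{balanced}, that is
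\[
\langle g_i,1\rangle=0,\qquad\langle g_i,\varphi_j\rangle=\langle g_j,\varphi_i\rangle,\qquad i,j=1,\ldots,m.
\]
Data are \emph{approximately realizable} if they are the limit in $W^{1/2,2}\times W^{-1/2,2}$ of data realized by tensors, with no uniform bound on the ellipticity constants.

For the rest of this subsection let $\Omega$ be smooth. Smooth data are \emph{nondegenerate} if
\begin{enumerate}[(a)]
\item $1,\varphi_1,\ldots,\varphi_m$ are linearly independent;
\item for $\xi\in\R^m\setminus\{0\}$, there is no point of $\partial\Omega$ at which $\xi\cdot g$ and the tangential gradient of $\xi\cdot\varphi$ are both flat.
\end{enumerate}
If $\partial\Omega$ and $\varphi$ are analytic, (b) follows from (a). If $\partial\Omega$ is analytic and the data are realized by a tensor, both conditions hold as soon as the $g_i$ are analytic and linearly independent.

For a continuous symmetric function $\mu$ on $\partial\Omega\times\partial\Omega$, we write \eqref{kernel} as $g=\Lambda_\mu\varphi$. The data $(\varphi,\Lambda_\mu\varphi)$ are balanced. Under (a), let $\psi_1,\ldots,\psi_m$ be the elements of the span of $1,\varphi_1,\ldots,\varphi_m$ with $\langle\psi_j,1\rangle=0$ and $\langle\psi_j,\varphi_i\rangle=\delta_{ij}$.

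\begin{lem}\label{kerlem}
Let $\varphi$ be smooth and satisfy \textnormal{(a)}, and let $e$ be continuous with $(\varphi,e)$ balanced. Then $e=\Lambda_\mu\varphi$ for a continuous symmetric $\mu$ with $\|\mu\|_\infty\leq C\|e\|_\infty$. The constant $C$ is locally bounded as a function of $\varphi$.
\end{lem}

\proof{.} Take
\[
\mu(x,y)=\sum_{j,l}\langle e_j,\varphi_l\rangle\psi_j(x)\psi_l(y)-\sum_j\big(e_j(x)\psi_j(y)+\psi_j(x)e_j(y)\big).
\]
Then $\int\mu(x,y)\,dS_y=0$ and $\int\mu(x,y)\varphi_i(y)\,dS_y=-e_i(x)$.\cvd

\begin{lem}\label{borel}
Let $A$ be smooth up to the boundary and let $(\varphi,g)$ be smooth data. There is a smooth $\R^m$-valued map $U$ on $\overline\Omega$ such that $U=\varphi$, $A\nabla U\cdot\nu=g$ and $\dv(A\nabla U)$ is flat on $\partial\Omega$. For any given $r$ we may require $\|U\|_{C^r}\leq C\|(\varphi,g)\|_{C^{r'}}$, with $C$ and $r'$ independent of the data. Condition \textnormal{(b)} holds if and only if there are $k\geq1$ and $c_0>0$ such that, on the boundary,
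\begin{equation}\label{nondeg}
\sum_{1\leq|\gamma|\leq k}|\xi\cdot\partial^\gamma U|^2\geq c_0|\xi|^2\qquad\text{for any }\xi\in\R^m.
\end{equation}
\end{lem}

\proof{.} The equation determines recursively all normal derivatives of $U$ on $\partial\Omega$ as tangential differential operators applied to the data. We sum the resulting formal series by Borel's method. We use a fixed cutoff for the terms of order at most $r$, and cutoffs so thin for the others that their contribution to the $C^r$ norm is as small as we please. By the same recursion, (b) fails at $x$ for $\xi$ exactly when $\nabla(\xi\cdot U)$ is flat at $x$. The last assertion follows by compactness.\cvd

\subsubsection{$H$-convergence}

Let $u(A,f)\in W^{1,2}_0(\Omega)$ solve $-\dv(A\nabla u)=f$, and let $\{f_l\}$ be dense in the unit ball of $L^2(\Omega)$. On each class $\Msym(\alpha,\beta)$, $H$-convergence is the convergence with respect to
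\[
\mathrm{dist}(A,A')=\sum_l2^{-l}\|u(A,f_l)-u(A',f_l)\|_{L^2(\Omega)},
\]
and $\mathrm{dist}(A,A')\leq C\|A-A'\|_{L^\infty}$. For the following facts see \cite{MT1,MT2} and \cite[Sections~2 and~4]{Ron}.

\begin{prop}\label{Hprop}
\textnormal{(i)} $\Msym(\alpha,\beta)$ is compact. $H$-convergence is local, and it is implied by $L^1$ convergence.

\textnormal{(ii)} If $A_n$ $H$-converges to $A$, the solutions with a fixed Dirichlet datum converge weakly in $W^{1,2}(\Omega)$, and their boundary currents converge weakly. In particular the tensors in $\Msym(\alpha,\beta)$ which realize given data form a closed set.

\textnormal{(iii)} There are $0<\alpha_1<\alpha$ and $\beta_1>\beta$, depending on $\alpha$, $\beta$ and $N$ only, such that on any bounded open set every element of $\Msym(\alpha,\beta)$ is an $H$-limit of scalar conductivities with values in $\{\alpha_1,\beta_1\}$.
\end{prop}

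Suppose that a tensor coincides with a positive function $\sigma_0\in C^\infty(\overline\Omega)$ on the closure $K$ of a smooth open subset of $\Omega$. Then it is an $H$-limit of uniformly elliptic scalar conductivities in $C^\infty(\overline\Omega)$ which equal $\sigma_0$ on $K$. To see this, apply (iii) outside $K$, approximate in $L^1$ by smooth functions, and take a diagonal sequence. We refer to this as \emph{smooth scalar approximation}.

\section{Existence results for the inverse problem}\label{results}

The three theorems below are proved in Section~\ref{core}. The first requires no regularity of the data.

\begin{teo}\label{iso}
Given $0<\alpha\leq\beta$, there are $0<\alpha_1<\alpha$ and $\beta_1>\beta$, depending on $\alpha$, $\beta$ and $N$ only, with the following property. Let $A\in\Msym(\alpha,\beta)$ be smooth near the boundary. For any $m$ and any $g_1,\ldots,g_m\in W^{-1/2,2}_\ast(\partial\Omega)$ there is a measurable $\sigma:\Omega\to\{\alpha_1,\beta_1\}$ such that
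\[
\ND(\sigma)g_i=\ND(A)g_i,\qquad i=1,\ldots,m.
\]
Moreover $A$ is the $H$-limit of a sequence of such conductivities.
\end{teo}

The theorem is false for infinitely many measurements, by \cite[Example~4.4]{Ron}.

\begin{teo}\label{open}
Let $\Omega$ be smooth. Let smooth nondegenerate data $(\varphi^0,g^0)$ be realized by a tensor $A$ which is smooth up to the boundary. There are $r$ and $\varepsilon>0$ such that any smooth balanced data with $\|(\varphi,g)-(\varphi^0,g^0)\|_{C^r}<\varepsilon$ are realized
\begin{enumerate}[\upshape(i)]
\item by a tensor $(1+b)A$ with $b\in C^\infty(\overline\Omega)$ and $|b|\leq1/2$;
\item by a scalar conductivity $\sigma\in C^\infty(\overline\Omega)$.
\end{enumerate}
In \textnormal{(ii)} we may require that $\sigma=\sigma_0$ on $K$, for any given closed ball $K\subset\Omega$ and any given positive $\sigma_0\in C^\infty(K)$.
\end{teo}

\begin{teo}\label{range}
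Let $N\geq3$, let $\Omega$ be smooth and let $(\varphi,g)$ be smooth nondegenerate data. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item The data are realized by a scalar conductivity in $C^\infty(\overline\Omega)$.
\item The data are realized by a tensor which is smooth up to the boundary.
\item $g=\Lambda_\mu\varphi$ for a continuous symmetric function $\mu>0$ on $\partial\Omega\times\partial\Omega$.
\end{enumerate}
\end{teo}

For instance, let $\partial\Omega$ be analytic and fix analytic voltages satisfying (a). Then the currents produced by smooth scalar conductivities form a convex cone, which is open in the space of smooth balanced currents.

\subsubsection{Variational methods}

Let $g_1,\ldots,g_m\in L^2(\partial\Omega)$ have zero mean. Besides Yorkey's functional $J_0$ in \eqref{J0}, we consider those of Kohn, Vogelius and McKenney,
\[
J_l(A)=\sum_{i=1}^m\int_\Omega|A^{l/2}(\nabla u_i-\nabla v_i)|^2,\qquad l=1,2,
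\]
where $u_i$ and $v_i$ solve the conductivity equation with Dirichlet datum $\varphi_i$ and Neumann datum $g_i$, respectively. We also consider the resistance matrix of the electrode model of \cite{SCI}.

\begin{cor}\label{variational}
Let $A\in\Msym(\alpha,\beta)$ be smooth near the boundary and let $\varphi^0_i=\ND(A)g_i$. Let $\alpha_1,\beta_1$ be the constants that Theorem~\textnormal{\ref{iso}} associates with $\alpha/2$ and $2\beta$.
\begin{enumerate}[\upshape(i)]
\item If $\varphi=\varphi^0$, then $J_0$, $J_1$ and $J_2$ attain their minimum over $\Mscal(\alpha_1,\beta_1)$, which is zero, at infinitely many two-valued conductivities.
\item If $A$ and $(\varphi^0,g)$ satisfy the assumptions of Theorem~\textnormal{\ref{open}}, then $J_0$ attains its minimum over $\Mscal(\alpha_1,\beta_1)$ for every smooth $\varphi$ close enough to $\varphi^0$ in $C^r$, balanced or not.
\item For any finite system of electrodes, the resistance matrix of $A$ is the resistance matrix of a conductivity with values in $\{\alpha_1,\beta_1\}$.
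\end{enumerate}
\end{cor}

\proof{.} Part (i) is Theorem~\ref{iso}. There are infinitely many minimizers because they accumulate at $A$, which does not take the values $\alpha_1$, $\beta_1$.

For (ii), let $\Pi$ be the orthogonal projection of $L^2(\partial\Omega)^m$ onto the subspace of voltages with zero mean that are balanced with $g$. This subspace contains the voltages of every tensor. Its orthogonal complement is spanned by finitely many smooth functions, so $\Pi\varphi$ is smooth and close to $\varphi^0$ in $C^r$. By Theorem~\ref{open}(i) and Theorem~\ref{iso}, $(\Pi\varphi,g)$ is realized by a two-valued conductivity, which then minimizes $J_0$.

For (iii), apply Theorem~\ref{iso} to the boundary currents generated by a basis of current patterns. The boundary conditions of the electrode model involve only the Cauchy data of the potentials, and these are preserved.\cvd

\section{From approximate to exact solutions}\label{core}

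Let $D\subset\R^N$ be a bounded smooth domain with connected boundary $S$. We set $s(x)=\mathrm{dist}(x,S)$ and $\Sigma_d=\{x\in D:s(x)<d\}$. On a closed collar of $S$ in $\overline D$ we are given a smooth tensor $A$ and a smooth map $U=(u_1,\ldots,u_m)$. We write $L=\dv(A\nabla\,\cdot\,)$ and assume that
\begin{equation}\label{hyp}
\begin{array}{c}
LU\text{ is flat on }S,\qquad\text{\eqref{nondeg} holds on }S,\\[2pt]
\text{the Cauchy data }(U,A\nabla U\cdot\nu)\text{ on }S\text{ are balanced.}
\end{array}
\end{equation}
For a tensor $B$ in $D$, let $V_B$ solve $\dv(B\nabla V_B)=0$ in $D$ with $V_B=U$ on $S$. We measure the error by
\[
e_d(B)=\|V_B-U\|_{L^2(\Sigma_d)}.
\]

\begin{prop}\label{main}
There are $p=p(N,k)$ and $d_\ast\in(0,1/4)$ with the following property. Let $0<d\leq d_\ast$ and let $B$ be a tensor in $D$ with $B=A$ in $\Sigma_d$ and $e_d(B)\leq d^p$. Then there is $b\in C^\infty(\overline D)$, which vanishes outside $\Sigma_d$ and satisfies $|b|\leq2d$, such that $(1+b)B$ realizes the Cauchy data of $U$.

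The number $d_\ast$ is independent of $B$ and of its ellipticity constants. It depends on $U$ only through $m$, $k$, $c_0$ and an upper bound for $\|U\|_{C^r}$, where $r=r(N,k)$.
\end{prop}

\subsubsection{A model perturbation}

Fix an integer $M\geq2$. Let $\mathcal H$ be the space of harmonic polynomials of degree at most $M$ that vanish at the origin, and let $Y$ be the space of symmetric bilinear forms on $\mathcal H$. Let $\mathbb B$ be the unit ball and $\Gamma$ the fundamental solution of $\Delta$. For a ball $O$ put
\[
\mathcal X(O)=\{\Delta^M\psi:\ \psi\in C^\infty_c(O)\}.
\]

If $R$ is a homogeneous polynomial of degree $j\leq M-1$, then $\Delta^M(R\Gamma)$ vanishes away from the origin. Convolution with it is therefore a differential operator. Its order is at most $2M-2-j$ and its symbol is $-(-|\xi|^2)^MR(i\partial_\xi)|\xi|^{-2}$. If moreover $R$ is harmonic, Hobson's formula gives
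\begin{equation}\label{hobson}
R(\partial_\xi)|\xi|^{-2}=(-2)^jj!\,R(\xi)|\xi|^{-2-2j}.
\end{equation}
For $q=\Delta^M\psi\in\mathcal X(O)$ and $P\in\mathcal H$ define
\[
w_{q,P}(x)=-\int\Gamma(x-y)\nabla q(y)\cdot\nabla P(y)\,dy .
\]
Expanding $\nabla P(y)$ in powers of $x-y$, we see that $w_{q,P}$ is a differential operator applied to $\psi$. Hence
\begin{equation}\label{corrector}
w_{q,P}\in C^\infty_c(O),\qquad\dv(\nabla w_{q,P}+q\nabla P)=0.
\end{equation}
The first and second order responses to a perturbation of the unit conductivity are the elements of $Y$ given by
\[
\ell_{q'}(P,P')=\int q'\,\nabla P\cdot\nabla P',\qquad Q_q(P,P')=-\int\nabla w_{q,P}\cdot\nabla w_{q,P'} .
\]
Let $Y_0=\{\ell_{q'}:q'\in C^\infty_c(\mathbb B)\}$.

\begin{lem}\label{indefinite}
Let $\Xi$ be a nonzero linear functional on $Y$ which vanishes on $Y_0$. For every ball $O$, the function $q\mapsto\Xi(Q_q)$ takes both signs on $\mathcal X(O)$.
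\end{lem}

\proof{.} Let $\{P_i\}$ be a basis of $\mathcal H$ and write $\Xi(T)=\sum c_{ij}T(P_i,P_j)$, with $(c_{ij})$ symmetric and nonzero. Put
\[
c(x,y)=\sum c_{ij}P_i(x)P_j(y),\qquad C_{ab}=\partial_{x_a}\partial_{y_b}c .
\]
The $C_{ab}$ are not all zero, since the $\nabla P_i$ are linearly independent. The assumption on $\Xi$ says that $\sum_aC_{aa}(x,x)=0$, that is, $c(x,x)$ is harmonic. Subtracting $(c(x,x)+c(y,y))/2$ from $c$ does not change $C_{ab}$. We may thus assume that $c$ is a nonzero symmetric polynomial, harmonic in each variable, which vanishes on the diagonal.

Expand $c(x,x+z)$ in homogeneous polynomials of $z$. Let $R_x(z)$, of degree $l\geq1$, be the first term which is not identically zero in $(x,z)$. It is harmonic in $z$. The symmetry of $c$ gives $R_x(-z)=R_x(z)$, so $l$ is even and $l\geq2$. Furthermore
\[
C_{ab}(x,y)=-(\partial_a\partial_bR_x)(x-y)+\text{terms of degree at least $l-1$ in }x-y,
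\]
and $C_{ab}$ has degree at most $M-1$ in $y$. By \eqref{corrector}, for $q=\Delta^M\psi$,
\[
\Xi(Q_q)=\sum_{a,b}\iint\Gamma(x-y)C_{ab}(x,y)\,\partial_aq(x)\,\partial_bq(y)\,dy\,dx=\int\psi\,\mathcal P\psi,
\]
where $\mathcal P$ is a differential operator with real polynomial coefficients, of order at most $4M+2-l$. Each $\partial_a\partial_bR_x$ is harmonic and homogeneous of degree $l-2$. By \eqref{hobson} and Euler's identity, the symbol of $\mathcal P$ of order $4M+2-l$ is a nonzero real multiple of
\[
|\xi|^{4M+2-2l}\sum_{a,b}\xi_a\xi_b\,\partial_a\partial_bR_x(\xi)=l(l-1)|\xi|^{4M+2-2l}R_x(\xi).
\]
Choose $x_0\in O$ with $R_{x_0}\not\equiv0$. Since $R_{x_0}$ has zero mean on the unit sphere, it takes both signs. We conclude by testing with $\psi=\phi(x)\cos(\lambda\xi\cdot x)$, where $\phi$ is supported near $x_0$ and $\lambda\to\infty$.\cvd

\begin{lem}\label{onto}
There are finite dimensional spaces $X\subset\mathcal X(\mathbb B)$ and $X'\subset C^\infty_c(\mathbb B)$, a bounded set $Z\subset X\times X'$ and $\varepsilon_0>0$ with the following property. If $\tilde{\mathcal F}:X\times X'\to Y$ is a polynomial map of degree at most two, whose coefficients differ by at most $\varepsilon_0$ from those of
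\[
\mathcal F(q,q')=Q_q+\ell_{q'},
\]
then $\tilde{\mathcal F}(Z)$ contains the ball of $Y$ with center $0$ and radius $\varepsilon_0$.
\end{lem}

\proof{.} Fix a sequence of pairwise disjoint balls $O_j\subset\mathbb B$. We claim that there are finitely many $q_j\in\mathcal X(O_j)$ such that the convex cone generated by $Y_0$ and by the $Q_{q_j}$ is all of $Y$.

Suppose that some of them have been chosen, and let $Y_1\supset Y_0$ be the largest subspace contained in the resulting cone. Assume that $n=\dim Y/Y_1>0$. For each unused ball $O_j$, consider the set of nonzero classes in $Y/Y_1$ of the forms $Q_q$, $q\in\mathcal X(O_j)$. By Lemma~\ref{indefinite} this set is not contained in a closed half-space through the origin, so its convex hull contains $0$. B\'ar\'any's theorem \cite{Bar} states that, given $n+1$ subsets of $\R^n$ whose convex hulls contain $0$, one can pick a point from each of them so that the convex hull of these points contains $0$. We apply it to $n+1$ unused balls and add the corresponding functions. The new cone contains a line which is not in $Y_1$. The claim follows after finitely many steps.

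Let $X$ be the span of the $q_j$, and let $X'$ be a finite dimensional space mapped onto $Y_0$ by $\ell$. The functions $w_{q_j,P}$ have disjoint supports for different $j$, hence
\[
\mathcal F\Big(\sum x_jq_j,q'\Big)=\sum x_j^2Q_{q_j}+\ell_{q'} .
\]
Since $-\sum Q_{q_j}$ belongs to the cone, $\mathcal F$ has a zero with all $x_j\geq1$. At this point the differential of $\mathcal F$ is surjective. The lemma follows from the inverse function theorem, whose conclusion is stable under $C^1$-small perturbations.\cvd

\subsubsection{The iteration}

\begin{lem}\label{step}
There is $p_0=p_0(N,k)$ such that for every integer $p\geq p_0$ there is $d(p)\in(0,1/4)$ with the following property. If $d\leq d(p)$, $B=A$ in $\Sigma_d$ and $e_d(B)\leq d^p$, then there is $b\in C^\infty_c(\{d/2<s<d\}\cap D)$ such that
\[
\|b\|_{C^j}\leq d\quad\text{for }j\leq p/10,\qquad e_{d/2}((1+b)B)\leq(d/2)^{p+1}.
\]
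The number $d(p)$ has the dependence described in Proposition~\textnormal{\ref{main}}, with $r=r(N,k,p)$.
\end{lem}

\proof{.} We denote by $\kappa$ various exponents which depend on $N$ and $k$ only. Multiplicative constants may depend on $p$, $D$, $A$, $m$, $k$, $c_0$ and $\|U\|_{C^r}$, but not on $d$ or $B$. Let
\[
\Sigma'=\{0.6\,d<s<0.9\,d\}\cap D,\qquad\Sigma''=\{0.7\,d\leq s\leq0.8\,d\}\cap D .
\]
For a function, $f=O(d^n)$ means that $|\partial^\gamma f|\leq Cd^{n-|\gamma|}$ in $\Sigma'$. Only a finite number of derivatives, depending on $N$, $k$ and $p$, will be used. By flatness, $LU$ satisfies such estimates with $n=2p$ in the whole of $\Sigma_d$. Since $B=A$ in the collar,
\begin{equation}\label{energy}
\|z\|_{W^{1,2}(\Sigma_d)}^2\leq C\int_DB\nabla z\cdot\nabla z\qquad\text{for any }z\in W^{1,2}_0(D).
\end{equation}
This is why no estimate depends on $B$.

\smallskip
\emph{Step 1. The error as a source.} Let $V=V_B=(v_1,\ldots,v_m)$ and $E=V-U$. The map $E$ is smooth in $\Sigma_d\cup S$, vanishes on $S$ and satisfies $LE=-LU$. By interior estimates, $E=O(d^{p-\kappa})$. Let $\chi=\chi(s/d)$ be a cutoff equal to $1$ for $s\leq0.7\,d$ and to $0$ for $s\geq0.8\,d$, and set
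\[
f_i=\chi LE_i-L(\chi E_i).
\]
Then $f_i=O(d^{p-\kappa})$ and $f_i$ is supported in $\Sigma''$. The Cauchy data of $U$ and of $V$ are both balanced, and they have the same voltages. Hence $\int_SA\nabla E_i\cdot\nu=0$, and $\int_Su_jA\nabla E_i\cdot\nu$ is symmetric in $i,j$. Green's formula gives
\begin{equation}\label{balance}
\int f_i=O(d^{2p}),\qquad\int(f_iu_j-f_ju_i)=O(d^{2p}).
\end{equation}

\smallskip
\emph{Step 2. The source as a symmetric bilinear expression.} We first solve the divergence equation in $\Sigma''$. Use normal coordinates $(\theta,s)$, $\theta\in S$, in which $dx=J\,d\theta\,ds$. Let $\eta(s)=O(d^{-1})$ be supported in $[0.7\,d,0.8\,d]$ with $\int\eta=1$. For a smooth $f$ supported in $\Sigma''$ put $\bar f(\theta)=\int Jf\,ds$. Let $\mathcal Bf$ be the vector field whose components in these coordinates are
\[
J^{-1}\eta\,\nabla_S\Delta_S^{-1}\Big(\bar f-|S|^{-1}\int_S\bar f\Big)\qquad\text{and}\qquad J^{-1}\int_0^s(Jf-\eta\bar f).
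\]
Here we use that $S$ is connected. The field $\mathcal Bf$ is supported in $\Sigma''$, and $f=O(d^n)$ implies $\mathcal Bf=O(d^n)$. Moreover
\[
\dv\,\mathcal Bf=f-\frac{\eta}{J|S|}\int f .
\]

For small $d$, \eqref{nondeg} holds in $\Sigma_d$ with $c_0/2$ in place of $c_0$. Thus there are differential operators $\lambda_j=\sum_{1\leq|\gamma|\leq k}\lambda_{j\gamma}(x)\partial^\gamma$, with coefficients bounded together with their derivatives, such that $\lambda_ju_i=\delta_{ij}$. Define
\[
F_i=-\mathcal Bf_i,\qquad\tau_{ij}=F_i\cdot\nabla u_j,\qquad G_{ij}=\mathcal B(\tau_{ij}-\tau_{ji}),\qquad\bar\tau_{ij}=\tfrac12(\tau_{ij}+\tau_{ji}),
\]
\[
\zeta_iz=F_i\cdot\nabla z-\tfrac12\sum_j\dv(G_{ij}\,\lambda_jz).
\]
By \eqref{balance}, $\int(\tau_{ij}-\tau_{ji})=O(d^{2p})$. Therefore $\zeta_iu_j=\bar\tau_{ij}+O(d^{2p-\kappa})$. Finally, let
\[
T(v,z)=\sum_j(\lambda_jv\;\zeta_jz+\zeta_jv\;\lambda_jz)-\sum_{j,l}\bar\tau_{jl}\,\lambda_jv\;\lambda_lz .
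\]
This is a symmetric bilinear expression in the derivatives of $v$ and $z$ of orders $1$ to $k+1$. Its coefficients are $O(d^{p-\kappa})$ and are supported in $\Sigma''$. We have
\[
T(u_i,z)=\zeta_iz+\sum_j(\zeta_ju_i-\bar\tau_{ij})\lambda_jz,\qquad\int\zeta_iz=\int F_i\cdot\nabla z .
\]
Using \eqref{balance} again, and $v_i-u_i=O(d^{p-\kappa})$, we obtain
\begin{equation}\label{Tid}
\int T(v_i,z)=\int f_iz+O(d^{2p-\kappa})\qquad\text{whenever }z=O(d^{-\kappa}).
\end{equation}

\smallskip
\emph{Step 3. Choice of the perturbation.} We set
\[
M=2p,\qquad h=d^2,\qquad\rho=d^3,\qquad t=d^{2p/5},
\]
and take $X$, $X'$, $Z$, $\varepsilon_0$ from Lemma~\ref{onto}. For each lattice point $a\in h\mathbb Z^N\cap\Sigma''$ we introduce the variable $y$ by $x=a+\rho A(a)^{1/2}y$. We look for $b=\sum_a(b_a+b_a')$, where
\[
b_a(x)=t\,q_a(y),\qquad b_a'(x)=t^2q_a'(y),\qquad(q_a,q_a')\in Z .
\]
For small $d$ the ellipsoids $\{|y|<1\}$ are pairwise disjoint and lie in $\Sigma'$. Moreover $\|b\|_{C^j}\leq Ct\rho^{-j}\leq Cd^{p/10}\leq d$ for $j\leq p/10$, provided $p\geq20$.

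For $F\in L^2(\Sigma_d,\R^N)$ let $\mathcal GF=\nabla w$, where $w\in W^{1,2}_0(D)$ satisfies $\int B\nabla w\cdot\nabla\phi=\int F\cdot\nabla\phi$ for any $\phi\in W^{1,2}_0(D)$. The operator $\mathcal G$ is symmetric and, by \eqref{energy}, bounded on $L^2(\Sigma_d,\R^N)$. Consider the symmetric form
\[
\Theta_a(v,z)=\int b_a'A\nabla v\cdot\nabla z-\int\mathcal G(b_aA\nabla v)\cdot b_aA\nabla z .
\]
Let $\mathcal J_a$ be the space of polynomials $P$ of degree at most $M$ such that $P(a)=0$ and $LP=O(|x-a|^{M-1})$ as $x\to a$. Up to a constant, the Taylor polynomial of degree $M$ of any solution of $Lv=0$ near $a$ belongs to $\mathcal J_a$. We claim that $(q_a,q_a')\in Z$ can be chosen so that
\begin{equation}\label{match}
\Theta_a(P,P')=h^N\,T(P,P')(a)\qquad\text{for any }P,P'\in\mathcal J_a .
\end{equation}

In the variable $y$ the coefficient matrix is $\tilde A=A(a)^{-1/2}A(x)A(a)^{-1/2}$, which differs from $I_N$ by at most $C\rho$ in $C^M(\mathbb B)$. The space $\mathcal J_a$ is the kernel of the map sending $P$ to the Taylor polynomial of degree $M-2$ of $\dv(\tilde A\nabla P)$. This map is a perturbation of size $C\rho$ of the surjective map $\Delta$. Hence $\mathcal J_a=\iota\mathcal H$, where $\iota$ differs from the inclusion by at most $C\rho$.

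Let $\tilde{\mathcal G}$ be the operator $\mathcal G$ written in the variable $y$. It is bounded on $L^2(\mathbb B,\R^N)$. It sends $\tilde A\nabla w$ to $\nabla w$ for $w\in C^\infty_c(\mathbb B)$, and it annihilates divergence free fields with compact support in $\mathbb B$. By \eqref{corrector}, for $q\in X$ and $P\in\mathcal H$ in bounded sets,
\[
\|\tilde{\mathcal G}(q\tilde A\nabla\iota P)+\nabla w_{q,P}\|_{L^2(\mathbb B)}\leq C\rho .
\]
Since $\int q\nabla w_{q,P}\cdot\nabla P'=Q_q(P,P')$, it follows that
\[
\Theta_a(\iota\,\cdot\,,\iota\,\cdot\,)=t^2\rho^{N-2}\det A(a)^{1/2}\,\tilde{\mathcal F}(q_a,q_a'),
\]
where $\tilde{\mathcal F}$ is a polynomial map of degree at most two whose coefficients are within $C\rho$ of those of $\mathcal F$. Thus \eqref{match} prescribes for $\tilde{\mathcal F}$ a value of norm at most
\[
Ct^{-2}\rho^{2-N}h^Nd^{p-\kappa}\rho^{-2k-2}\leq Cd^{p/5-\kappa}.
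\]
If $p_0$ is large and $d$ is small, Lemma~\ref{onto} applies and the claim follows.

\smallskip
\emph{Step 4. The new error.} Let $V'=V_{(1+b)B}=(v_1',\ldots,v_m')$. Take $\psi$ in the unit ball of $L^2(\Sigma_{d/2})$ and let $z\in W^{1,2}_0(D)$ solve $-\dv(B\nabla z)=\psi$. By \eqref{energy}, $\|z\|_{W^{1,2}(\Sigma_d)}\leq C$. Since $Lz=0$ for $d/2<s<d$, we have $z=O(d^{-\kappa})$. Testing the equation of $z$ with $\chi E_i$ and with $v_i'-v_i$ gives
\begin{equation}\label{dual}
\int\psi\,(v_i'-u_i)=\int f_iz-\int bA\nabla v_i'\cdot\nabla z+O(d^{2p}).
\end{equation}
We have $\nabla v_i'=\nabla v_i-\mathcal G(bA\nabla v_i')$ and $|b|\leq Ct$. We expand in a Neumann series in $L^2(\Sigma')$ and put $b^1=\sum_ab_a$. This yields
\begin{multline*}
\int bA\nabla v_i'\cdot\nabla z=\sum_a\Theta_a(v_i,z)+\sum_a\int b_aA\nabla v_i\cdot\nabla z\\
-\sum_a\int b_a\,\mathcal G\big((b^1-b_a)A\nabla v_i\big)\cdot A\nabla z+O(t^3d^{-\kappa}).
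\end{multline*}

The second and third sums are negligible. Indeed, since $q_a\in\mathcal X(\mathbb B)$, integration by parts gives
\[
\Big|\int b_a\Psi\Big|\leq C\rho^{N+2M}\sup_{|y|<1}|\nabla_x^{2M}\Psi|
\]
for any smooth $\Psi$. In the second sum $\Psi=A\nabla v_i\cdot\nabla z=O(d^{-\kappa})$. In the third, the field $\mathcal G((b^1-b_a)A\nabla v_i)$ has norm at most $Cd^{-\kappa}$ in $L^2(\Sigma_d)$. It is the gradient of a solution of $Lw=0$ in the ball of center $a$ and radius $h/2$, so its derivatives of order $j$ near $a$ are bounded by $Cd^{-\kappa}h^{-j}$. There are at most $Ch^{-N}$ lattice points, and $\rho/h=d$. Both sums are therefore $O(d^{2M-\kappa})$.

In the first sum we replace $v_i$ and $z$ by their Taylor polynomials of degree $M$ at $a$. The total error is $O(d^{-\kappa}(\rho/d)^M)$. Since $M\geq k+1$, \eqref{match} gives
\[
\sum_a\Theta_a(v_i,z)=h^N\sum_aT(v_i,z)(a)+O(d^{2M-\kappa}).
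\]
The function $T(v_i,z)$ is smooth, compactly supported and $O(d^{-\kappa})$. As $M>N$, the Poisson summation formula shows that its Riemann sum differs from its integral by $O(d^{-\kappa}(h/d)^M)=O(d^{M-\kappa})$.

We insert these estimates and \eqref{Tid} into \eqref{dual}, and take the supremum over $\psi$. The result is
\[
e_{d/2}((1+b)B)\leq C\big(d^{6p/5-\kappa}+d^{2p-\kappa}\big).
\]
For $p\geq5(\kappa+2)$ and $d$ small this is at most $(d/2)^{p+1}$.\cvd

\proof{ of Proposition~\ref{main}.} Take $p=p_0$ and $d_\ast=d(p_0)$. Let $d_l=2^{-l}d$ for $l\geq0$. Define $p_{l+1}=p_l+1$ if $d_{l+1}\leq d(p_l+1)$, and $p_{l+1}=p_l$ otherwise. Then $d_l\leq d(p_l)$ and $p_l\to\infty$. Starting from $B_0=B$, Lemma~\ref{step} gives tensors $B_{l+1}=(1+b_l)B_l$ with
\[
B_l=A\text{ in }\Sigma_{d_l},\qquad e_{d_l}(B_l)\leq d_l^{p_l},\qquad\|b_l\|_{C^j}\leq d_l\ \text{ for }j\leq p_l/10 .
\]
The $b_l$ have disjoint supports and $b=\sum b_l$ converges in every $C^j(\overline D)$. Thus $B_l\to(1+b)B$ uniformly, and the boundary currents of $V_{B_l}$ converge to those of $V_{(1+b)B}$.

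Let $E=V_{B_l}-U$, let $\chi=\chi(s/d_l)$ and let $\phi\in C^\infty(\overline D)$. Since $E=0$ on $S$,
\[
\int_S\phi\,A\nabla E\cdot\nu=-\int_{\Sigma_{d_l}}\big(\chi\phi\,LU+E\,L(\chi\phi)\big)=O(d_l+d_l^{p-2}).
\]
Hence the limit current is $A\nabla U\cdot\nu$.\cvd

\subsubsection{Proofs of the main results}

\proof{ of Theorem~\ref{iso}.} Let $\alpha_1,\beta_1$ be given by Proposition~\ref{Hprop}(iii) for the class $\Msym(\alpha/2,2\beta)$. We may assume that the $g_i$ are linearly independent. Let $U$ be the vector of the corresponding potentials. We exhaust $\Omega$ by smooth domains $D_0\Subset D_1\Subset\cdots$ whose boundaries are homeomorphic to $\partial\Omega$, see \cite{Ver}. We choose $D_0$ so large that $A$ is smooth in $\Omega\setminus\overline{D_0}$, which is a connected set. We put $D_{-1}=\emptyset$.

Suppose that $\nabla(\xi\cdot U)$ is flat at a point of $\Omega\setminus\overline{D_0}$. By strong unique continuation \cite{Aro}, $\xi\cdot U$ is constant in this set. Then $\xi\cdot g=0$ and $\xi=0$. By compactness, \eqref{hyp} therefore holds for $D=D_j$ and every $j\geq1$, with $k$ depending on $j$.

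Fix $\varepsilon>0$. Starting from $A_0=A$, we construct tensors $A_j$ with these properties:
\begin{enumerate}[(1)]
\item outside $D_j$, $A_j=A$ and the solution for $A_j$ with the Dirichlet data of $U$ coincides with $U$;
\item $A_j$ is scalar with values in $\{\alpha_1,\beta_1\}$ in $D_{j-1}$, and has eigenvalues in $[\alpha/2,2\beta]$ elsewhere;
\item $A_{j+1}=A_j$ in $D_{j-1}$, and $\mathrm{dist}(A_{j+1},A_j)\leq2^{-j}\varepsilon$.
\end{enumerate}
Given $A_j$, take $D=D_{j+1}$ and $d\leq d_\ast$ so small that $\Sigma_d$ does not meet $D_j$. By Proposition~\ref{Hprop} there are tensors $B_n$ which $H$-converge to $A_j$, are scalar with values in $\{\alpha_1,\beta_1\}$ in $D_j\setminus\overline{D_{j-1}}$, and equal $A_j$ elsewhere. By (1), $e_d(A_j)=0$, so $e_d(B_n)\to0$. For large $n$, Proposition~\ref{main} provides a function $b$, which we extend by zero, and we set $A_{j+1}=(1+b)B_n$. The solution for $A_{j+1}$ in $D_{j+1}$ has the same Cauchy data as $U$, so it extends by $U$ to a solution in $\Omega$. This gives (1), and (2) holds because $|b|\leq1/2$. We obtain (3) by taking first $d$ small and then $n$ large.

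The sequence $A_j$ converges in $L^1$ to a conductivity $\sigma$ with values in $\{\alpha_1,\beta_1\}$. By Proposition~\ref{Hprop}, $\sigma$ realizes the Cauchy data of $U$ and $\mathrm{dist}(\sigma,A)\leq2\varepsilon$.\cvd

The other two theorems rely on the following consequence of Proposition~\ref{main}.

\begin{prop}\label{interior}
Let $\Omega$ be smooth and let $(\varphi,g)$ be smooth, balanced and nondegenerate. Suppose that all smooth balanced data in some $C^r$ neighborhood of $(\varphi,g)$ are approximately realizable. Then $(\varphi,g)$ is realized by a scalar conductivity in $C^\infty(\overline\Omega)$, which may be prescribed on a closed ball $K\subset\Omega$ as in Theorem~\textnormal{\ref{open}}.
\end{prop}

\proof{.} We take $D=\Omega$, $A=I_N$, and $U$ as in Lemma~\ref{borel}. Then \eqref{hyp} holds. Let $p$ and $d_\ast$ be as in Proposition~\ref{main}. For small $d$ let $\Omega_d=\Omega\setminus\overline{\Sigma_d}$, and let $\Psi_d:\overline\Omega\to\overline{\Omega_d}$ be a diffeomorphism with $\Psi_d(\theta)=\theta-d\,\nu(\theta)$ on $\partial\Omega$.

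Pull back by $\Psi_d$ the Cauchy data of $U$ on $\partial\Omega_d$, treating the currents as densities. We obtain data $(\varphi^d,g^d)$ which tend to $(\varphi,g)$ in $C^\infty$ as $d\to0$. Since $\Delta U$ is flat, Green's formula shows that they are balanced up to errors bounded by $Cd^{p+1}$. We make them exactly balanced by changing $g^d$ by at most $Cd^{p+1}$ in $C^r$. To do so we first subtract from each $g_i^d$ its mean. We then subtract $\frac12\sum_j(\langle g^d_i,\varphi^d_j\rangle-\langle g^d_j,\varphi^d_i\rangle)\psi_j$, where the $\psi_j$ are associated with $\varphi^d$ as in Section~\ref{prelim}.

For small $d$ the resulting data are approximately realizable. Pushing forward by $\Psi_d$, we find tensors $B_n$ and solutions $W_n$ in $\Omega_d$ whose traces converge to that of $U$. Their currents converge to a function which differs from $\nabla U\cdot\nu$ by at most $Cd^{p+1}$. Extend $B_n$ by $I_N$ to $\Sigma_d$. Extend $W_n$ by $U+Z_n$, where $Z_n$ vanishes on $\partial\Omega$, matches the traces on $\partial\Omega_d$, and tends to $0$ in $W^{1,2}(\Sigma_d)$. For any $\phi\in W^{1,2}_0(\Omega)$,
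\[
\Big|\int_\Omega B_n\nabla W_n\cdot\nabla\phi\Big|\leq\big(Cd^{p+1}+o(1)\big)\|\nabla\phi\|_{L^2(\Sigma_d)}\qquad\text{as }n\to\infty .
\]
Taking $\phi=V_{B_n}-W_n$ componentwise and using \eqref{energy}, we get $e_d(B_n)\leq Cd^{p+1}+o(1)$. We fix $d\leq d_\ast$ with $K\subset\Omega_d$, and then $n$, so that $e_d(B_n)<d^p$. By smooth scalar approximation there is a smooth $\sigma_1$, equal to $1$ in $\Sigma_d$, with $e_d(\sigma_1)<d^p$.

To prescribe the conductivity on $K$ we use the approximate cloak of \cite{KSVW}. Let $K_\varepsilon$ be the concentric ball of radius $\varepsilon$, and let $B'$ be any tensor equal to $\sigma_1$ outside $K_\varepsilon$. Modify $V_{\sigma_1}$ in $K_{2\varepsilon}$, with bounded gradient, into a map $\tilde V$ which is constant in $K_\varepsilon$. A function on $\Omega\setminus K_\varepsilon$ extends to $K_\varepsilon$ with comparable energy. Therefore
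\[
\Big|\int_\Omega B'\nabla\tilde V\cdot\nabla\phi\Big|\leq C\varepsilon^{N/2}\|\nabla\phi\|_{L^2(\Omega\setminus K_\varepsilon)}\qquad\text{for any }\phi\in W^{1,2}_0(\Omega).
\]
It follows that $e_d(B')<d^p$ for small $\varepsilon$, whatever $B'$ is in $K_\varepsilon$. We push $B'$ forward by a diffeomorphism which is the identity in $\Sigma_d$ and maps $K_\varepsilon$ onto $K$. This does not change $e_d$, and we can choose $B'$ so that the new tensor equals $\sigma_0$ on $K$. Another smooth scalar approximation gives a smooth $\sigma_2$, equal to $\sigma_0$ on $K$ and to $1$ in $\Sigma_d$, with $e_d(\sigma_2)<d^p$. By Proposition~\ref{main}, a conductivity $(1+b)\sigma_2$ realizes the data.\cvd

\proof{ of Theorem~\ref{open}.} Let $U^0$ be the solution for $A$ with data $(\varphi^0,g^0)$. It is smooth in a closed collar and satisfies \eqref{nondeg} on $\partial\Omega$, for some $k$. Let $W$ be given by Lemma~\ref{borel} for the data $(\varphi-\varphi^0,g-g^0)$, and put $U=U^0+W$.

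If $r$ is large and $\varepsilon$ is small, $U$ satisfies \eqref{hyp} with the same $k$. Moreover, all the quantities on which $d_\ast$ depends are controlled uniformly. We may thus fix one $d\leq d_\ast$ for all these data. Since
\[
e_d(A)\leq\|V_A-U^0\|_{L^2(\Sigma_d)}+\|W\|_{L^2(\Sigma_d)}\leq C\varepsilon,
\]
Proposition~\ref{main} applies with $B=A$ once $\varepsilon$ is small enough. This proves (i). The data under consideration are nondegenerate, by Lemma~\ref{borel}, and they form a relatively open set of realizable data. Hence Proposition~\ref{interior} gives the remaining assertions.\cvd

\proof{ of Theorem~\ref{range}.} Conditions (i) and (ii) are equivalent by Theorem~\ref{open}.

Assume (iii). Let $(\varphi',g')$ be smooth balanced data close to $(\varphi,g)$. We apply Lemma~\ref{kerlem} to $e=g'-\Lambda_\mu\varphi'$, which is uniformly small. We obtain $g'=\Lambda_{\mu'}\varphi'$ with $\mu'>0$. By Lemma~\ref{wires} in the Appendix, $(\varphi',g')$ is approximately realizable. Proposition~\ref{interior} then gives (i).

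Assume (i), and let $\Lambda_1$ correspond to the kernel $\mu\equiv1$. By Theorem~\ref{open}, for small $\varepsilon>0$ the data $(\varphi,g-\varepsilon\Lambda_1\varphi)$ are realized by a smooth $\sigma$. The operator $\Lambda=\DN(\sigma)$ is a nonnegative, self-adjoint, elliptic pseudodifferential operator of order one. Thus $e^{-t\Lambda}$ has a smooth symmetric kernel $p_t$ for $t>0$, and it preserves constants. Replacing a potential by its absolute value does not increase its energy, so $p_t\geq0$ by the Beurling--Deny criterion. As $t\to0$,
\[
\Lambda_{p_t/t}\,\varphi=t^{-1}(\varphi-e^{-t\Lambda}\varphi)\to\Lambda\varphi\qquad\text{uniformly.}
\]
By Lemma~\ref{kerlem}, $g=\Lambda_\mu\varphi$ with $\mu=\varepsilon+p_t/t+\mu_t$, where $\|\mu_t\|_\infty\to0$. For small $t$ we have $\mu>0$.\cvd

\appendix

\section{Appendix}

We prove the approximation result used above. The idea of producing nonlocal interactions by thin insulated wires is that of \cite{CES}. This is the only point at which $N\geq3$ is needed.

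\begin{lem}\label{wires}
Let $N\geq3$, let $\Omega$ and $\varphi$ be smooth, and let $\mu>0$ be continuous and symmetric. Then $(\varphi,\Lambda_\mu\varphi)$ is approximately realizable.
\end{lem}

\proof{.} For small $\delta$, let $C_1,\ldots,C_n$ be the Voronoi cells of a maximal $\delta$-separated subset of $\partial\Omega$. Each contains a geodesic disc of radius $\delta/2$ and has diameter at most $2\delta$, and $n\leq C\delta^{1-N}$. For a small constant $c$, we can place in each $C_i$ geodesic discs $P_{ij}$, $j\neq i$, with centers $x_{ij}$ and radius $c\delta^2$, so that the doubled discs are pairwise disjoint. Put
\[
c_{ij}=\int_{C_i\times C_j}\mu,\qquad\text{so that}\quad0<c_{ij}\leq C|P_{ij}| .
\]
Modify $\varphi$ in the doubled discs into a map $\varphi^\delta$ which equals $\varphi(x_{ij})$ on $P_{ij}$. We may do this with a uniform Lipschitz bound and with $\varphi^\delta\to\varphi$ uniformly. Then $\varphi^\delta\to\varphi$ in $W^{1/2,2}$.

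Since $N\geq3$, the points $x_{ij}$ and $x_{ji}$, $i<j$, can be joined in $\Omega$ by pairwise disjoint smooth simple arcs, which are normal to the boundary near their ends. We thicken the arcs and widen them near the boundary. We obtain pairwise disjoint embeddings of the cylinder $\overline{\mathbb D}\times[0,1]$ into $\overline\Omega$, where $\mathbb D$ is the unit ball of $\R^{N-1}$. Each tube meets $\partial\Omega$ transversally and exactly in its ends $P_{ij}$ and $P_{ji}$, which are parametrized by rescaled geodesic normal coordinates. In each tube let $B_\vartheta$ be the push-forward of the constant conductivity $c_{ij}/|\mathbb D|$. Outside the tubes let $B_\vartheta=\vartheta I_N$.

Let $W$ be a Lipschitz map on $\overline\Omega$ which equals $\varphi^\delta$ on the boundary and is an affine function of the last cylinder coordinate in each tube. Then, for any $\phi\in W^{1,2}(\Omega)$,
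\[
\int_\Omega B_\vartheta\nabla W\cdot\nabla\phi=\int_{\partial\Omega}g^\delta\phi+\vartheta\int_{\Omega\setminus\text{tubes}}\nabla W\cdot\nabla\phi .
\]
Here $g^\delta$ is supported in the discs, is bounded uniformly in $\delta$, and has integral $c_{ij}(\varphi(x_{ij})-\varphi(x_{ji}))$ over $P_{ij}$. For fixed $\delta$, this identity shows that the solution with trace $\varphi^\delta$ differs from $W$ by a map whose $B_\vartheta$-energy is at most $C\vartheta$. Hence $\DN(B_\vartheta)\varphi^\delta\to g^\delta$ in $W^{-1/2,2}$ as $\vartheta\to0$.

Finally, the integrals of $g^\delta$ and of $\Lambda_\mu\varphi$ over $C_i$ differ by at most $C\delta|C_i|$. Therefore $g^\delta\to\Lambda_\mu\varphi$ weakly in $L^2(\partial\Omega)$, and so strongly in $W^{-1/2,2}(\partial\Omega)$.\cvd

\end{document}
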